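# Narrow Radio Lines from Axion Dark Matter Conversion in the Throats of Neutron Star Magnetospheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axion dark matter can convert resonantly into radio photons around neutron stars. The shape and time dependence of the line have so far been obtained by numerical ray tracing, and its fractional width is usually estimated as $\Omega r_c\sin\chi$, where $\Omega$ is the spin, $r_c$ the conversion radius and $\chi$ the magnetic obliquity. We solve the ray problem asymptotically for light axions, for which $r_c$ greatly exceeds the stellar radius $R$. We use the Goldreich-Julian model with anisotropic dispersion, Schwarzschild gravity and any $\chi<90^\circ$. The power is then produced near the cone on which the charge density vanishes, and this cone acts as a waveguide. The signal arrives as two short pulses per period, at phases given in closed form. The line has fractional width of order $\Omega R$, independent of the axion mass and smaller than the usual estimate by a factor of order $R/r_c$. Its centre is blueshifted by a calculable amount of order $(\Omega r_c)^{3/2}$. We also obtain the total power, which is linear in the axion mass, and an elementary line profile for small obliquity.

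## I. Introduction

Axions are among the best studied candidates for dark matter [1]. Near a neutron star they convert resonantly into photons where the plasma frequency is close to the axion mass $m_a$ [2,3]. The resulting radio line has been searched for in both frequency and time [4,5]. The reach of these searches depends on the width of the line and on how its power is distributed over the rotation.

Battye, Garbrecht, McDonald and Srinivasan [6] computed both properties by tracing rays through a rotating isotropic plasma in curved spacetime. Their results supported the earlier estimate [7]

$$\frac{\delta\omega}{\omega}\sim\Omega r_c\sin\chi ,\tag{1}$$

according to which the fractional width grows as $m_a^{-2/3}$ at low mass. Witte et al. [8] traced rays in an anisotropic plasma. They found that the luminosity is dominated by the "throats", where the conversion surface dips towards the star. McDonald and Witte [9] combined gravity, anisotropy, multiple reflections and the three-dimensional conversion probability of ref. [10], and this framework has since been extended to strong mixing [11]. These calculations are numerical and must be repeated for each mass. A width set by the conversion radius remains in use [12].

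In this work we treat the model of ref. [9] analytically for $r_c\gg R$. We show that eq. (1) then describes a vanishing fraction of the power. The rest is observed at frequencies

$$\omega=m_a\left[1+\Delta(\theta)+\Omega R\,x\right].\tag{2}$$

Here $\Delta$ is a known function of the viewing angle, and the distribution of $x$ depends on neither $m_a$ nor $\Omega$. We also determine when and in which directions this power arrives.

Our main tool is the adiabatic invariant of a ray in a slowly varying duct. It is familiar from ocean acoustics [13], and ducting has also been proposed for ordinary pulsar emission [14]. To our knowledge it has not been applied to the axion line. The results follow from averaging and matched asymptotics within geometric optics, and involve no numerical ray tracing.

In sec. II we compute where the photons are produced. In sec. III we follow them out of the magnetosphere, and in sec. IV we derive the pulse and line properties. Sec. V discusses the range of validity.

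## II. Axion conversion near the null cone

We use the Schwarzschild metric with lapse $N=\sqrt{1-r_s/r}$, and assume $R>3r_s/2$ and $0<\chi<\pi/2$. Let $\mathbf n$ be the radial unit vector, $\hat{\mathbf m}$ the magnetic axis and $c_m=\hat{\mathbf m}\cdot\mathbf n$. As in refs. [6,9], the field is a rotating dipole and the plasma has the Goldreich-Julian (GJ) density [15]:

$$\mathbf B=\frac{B_0R^3}{2r^3}(3c_m\mathbf n-\hat{\mathbf m}),\qquad \omega_p^2=m_a^2\frac{r_c^3}{r^3}|Q|,\qquad Q=3c_m\cos\theta-\cos\chi .\tag{3}$$

Here $r_c^3=e\Omega B_0R^3/(m_em_a^2)$, so our $r_c$ is $2^{1/3}$ times that of ref. [6]. We study the limit

$$\epsilon\equiv(R/r_c)^3\to0,\qquad \Omega r_c\ll(R/r_c)^{4/5},\tag{4}$$

at fixed $\chi$ and $r_s/R$. For a period of 10 s the second condition requires only $r_c/R\ll400$.

The plasma frequency vanishes on the *null cone* $Q=0$. With $\psi=\phi-\Omega t$, this is

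$$\cos\psi=\cot\chi\,\frac{1-3\cos^2\theta}{3\sin\theta\cos\theta}.\tag{5}$$

Its northern half covers $\theta_-\le\theta\le\theta_+$, where $\theta_\pm=\frac12\arccos(-\frac13\cos\chi)\pm\frac12\chi$. Write $c_1=\cos\theta_+$ and $c_2=\cos\theta_-$, and let $\nabla$ denote the gradient on the unit sphere when it acts on $Q$. On the cone, $c_m=\cos\chi/(3\cos\theta)$ and

$$|\nabla Q|^2=9(c_m^2+\cos^2\theta)+2\cos^2\chi,\qquad (\partial_\psi Q)^2=9(c_2^2-\cos^2\theta)(\cos^2\theta-c_1^2).\tag{6}$$

The field is nowhere tangent to the cone, because $\mathbf B\cdot\nabla Q\propto3\cos\theta+c_m\cos\chi\neq0$.

Axions excite the Langmuir-O mode. Let $E=\omega/N$ and $\mathbf k$ be the local energy and momentum, and set $\mathbf b=\mathbf B/B$. The dispersion relation [8,9] can be written

$$E^2-k^2=\omega_p^2(1-u^2),\qquad u=\mathbf b\cdot\mathbf k/E,\qquad |u|<1 .\tag{7}$$

With $X=\omega_p^2/E^2$, it implies

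$$X\le1,\qquad\left|\frac{\partial E}{\partial\mathbf k}\right|^2=\frac{1-X}{1-Xu^2}\le1,\qquad\frac{\partial E}{\partial\omega_p^2}=\frac{1-u^2}{2E(1-Xu^2)}>0 .\tag{8}$$

At lowest order in the coupling, the conversion probability of refs. [9,10] corresponds to the rate

$$\Gamma=\frac\pi2\,\frac{g_{a\gamma\gamma}^2B^2\sin^2\theta_B}{1+X(X-2)\cos^2\theta_B}\,\delta(E-E_a),$$

where $\theta_B$ is the angle between $\mathbf k$ and $\mathbf B$. On resonance $u=v\cos\theta_B$ and $X=(1-v^2)/(1-u^2)$, where $v$ is the axion speed. The denominator is then $\sin^2\theta_B(1-Xu^2)/(1-u^2)$, and eq. (8) gives

$$\Gamma=\pi g_{a\gamma\gamma}^2B^2E\;\delta\!\left(\omega_p^2-\frac{m_a^2}{1-u^2}\right).\tag{9}$$

For a cold isotropic halo, Liouville's theorem gives isotropic local velocities with $v=\sqrt{r_s/r}$ and a number density $n_a=(\rho_\infty/m_a)\langle v_\infty^{-1}\rangle v/N^3$. The power produced, in units of energy at infinity, is $d\mathcal P=m_an_a\langle\Gamma\rangle r^2dr\,d^2n$.

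At fixed $r/R$ the resonance lies at $|Q|=O(\epsilon)$. The delta function in eq. (9) therefore tends to $2r^3\delta(Q)/(m_a^2r_c^3)$ for every direction of $\mathbf k$. Denoting the launch radius by $r_0$, we find

$$d\mathcal P=\mathcal P_0\,\frac{v}{N^4}\frac{dr_0}{r_0}\,(1+3c_m^2)\,\delta(Q)\,d^2n,\qquad \mathcal P_0=\frac{\pi g_{a\gamma\gamma}^2\rho_\infty\langle v_\infty^{-1}\rangle m_am_eB_0R^3}{2e\Omega},\tag{10}$$

with isotropic launch directions.

We must check that no power is lost to large $r_0$ in taking this limit. Integrate eq. (9) over radius first. The power is then proportional to $\int d^2n\,r_0^{-7/2}$ with $r_0\simeq r_c|Q|^{1/3}$, up to bounded factors. The set $|Q|<q$ has area $O(q)$, so $\int_{|Q|>q}|Q|^{-7/6}d^2n=O(q^{-1/6})$. The fraction produced beyond a radius $r$ is therefore $O(\sqrt{R/r})$, uniformly in $\epsilon$. In particular, the region $r_0\sim r_c$, on which eq. (1) is based, supplies only a fraction $O(\sqrt{R/r_c})$.

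To integrate eq. (10), note that $Q$ is symmetric under exchange of the spin and magnetic axes, so $c_m^2$ may be replaced by $\cos^2\theta$. Using eq. (6) and $v_R=\sqrt{r_s/R}$, we obtain

$$\mathcal P=\frac43\mathcal P_0\left[\frac{v_R}{1-v_R^2}+\operatorname{artanh}v_R\right]\left[\frac{\mathrm K}{c_2}+3c_2\,\mathrm E\right].\tag{11}$$

Here $\mathrm K$ and $\mathrm E$ are the complete elliptic integrals of modulus $\sqrt{1-c_1^2/c_2^2}$. The power produced is thus linear in $m_a$, $B_0$ and the spin period.

## III. Ray tracing in the throats

### A. Doppler shift

The background depends on $\phi$ and $t$ only through $\psi$. Hamilton's equations therefore conserve the Jacobi integral $\omega-\Omega L_z$, and the frequency shift along any ray is exactly

$$\delta\omega=\Omega\,\delta L_z .\tag{12}$$

Eq. (1) amounts to assuming $\delta L_z\sim m_ar_c\sin\chi$. We now compute $\delta L_z$ for the photons of eq. (10).

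### B. Guided motion

On the co-rotating unit sphere, let $y$ be the signed distance from the null curve and $\sigma$ the arc length along it. The conjugate momenta are $\pi_y=rq$ and $\ell=rp_\sigma$, where $q$ is the component of $\mathbf k$ normal to the cone and $\mathbf p=(p_r,p_\sigma)$ is its tangential part. Near the cone,

$$\omega_p^2=\gamma r|y|,\qquad\gamma=m_a^2r_c^3|\nabla Q|/r^4 .$$

Since $\omega_p\le E$, a photon at $r=O(R)$ is confined to $|y|=O(\epsilon)$. It crosses the cone $O(1/\epsilon)$ times while travelling a distance $R$.

Freeze $r$, $\sigma$ and $\mathbf p$, and put $\mu^2=E^2-p^2$. Eq. (7) gives the closed orbit $\gamma r|y|=(\mu^2-q^2)/(1-u^2)$, with $u=(\mathbf b\cdot\mathbf p+b_yq)/E$. Its action is

$$J=\oint\pi_y\,dy=\frac{2F}{\gamma},\qquad F=\int_{-\mu}^{\mu}\frac{\mu^2-q^2}{1-u^2}\,dq=\frac{E^3}{|b_y|^3}\,G .\tag{13}$$

With $u_\pm=(\mathbf b\cdot\mathbf p\pm|b_y|\mu)/E$, partial fractions give

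$$G=u_+-u_--\tfrac12(1-u_+)(1-u_-)\ln\frac{1-u_-}{1-u_+}-\tfrac12(1+u_+)(1+u_-)\ln\frac{1+u_+}{1+u_-}.\tag{14}$$

We now use the averaging theorem for one fast degree of freedom [16]. It states that $J$ is conserved, and that the slow variables follow the Hamiltonian taken at fixed $J$, with relative errors $O(\epsilon)$ over times $O(R)$. Rotation is an $O(\Omega R)$ perturbation in this region. The theorem assumes a smooth Hamiltonian, so two points need checking.

First, $\omega_p^2$ has a kink at $y=0$. Rays cross it transversally, with $q=\pm\mu$, and by eq. (8) $q$ is monotonic on each side. The return map to $y=0$ is therefore a composition of two smooth maps. It is an $O(\epsilon)$ Euler step of the averaged equations, as in the smooth case.

Second, eq. (7) is singular at $\mathbf k=\pm E\mathbf b$. Reaching this point imposes two conditions on $\mathbf p$. A tube of radius $d$ around that set has phase-space volume $O(d^2)$ and takes a time of at least order $d$ to cross. By Liouville's theorem only a fraction $O(d)$ of rays enters it. By eq. (14), the first derivatives of $F$ are Lipschitz up to a logarithm there, so the averaged flow remains unique and continuous.

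The guided rays thus have Hamiltonian $NE$, with $E$ defined by

$$r^4F(E,\mathbf p,\sigma)/|\nabla Q|=\text{constant}.\tag{15}$$

The radius $r_c$ has dropped out. In units of $R$ and $m_a$, both the motion and the normalised launch distribution depend only on $\chi$ and $r_s/R$.

### C. Escape and torque

Define $W=F/\partial_EF$. This is positive, since $\partial_EF$ is proportional to the bounce period. Because $F$ is homogeneous of degree three in $(E,\mathbf p)$, we have $\mathbf p\cdot\partial_{\mathbf p}E+3W=E$. The canonical radial momentum is $p_r/N$, and Hamilton's equations read

$$\dot r=N^2\partial_{p_r}E,\qquad \dot p_r=\frac{N^2}{r}\left(p_\sigma\partial_{p_\sigma}E+4W\right)-\frac{r_sE}{2r^2},\qquad \dot\ell=NW\,\partial_\sigma\ln\frac{F}{|\nabla Q|}.\tag{16}$$

The first two combine into a virial identity,

$$\frac{d}{dt}(rp_r)=E\left(1-\frac{3r_s}{2r}\right)+N^2W .\tag{17}$$

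The right-hand side is at least $\omega(1-3r_s/2R)$, while $rp_r\le rE$. No ray is therefore trapped: it either hits the star or escapes, with $r$ growing linearly in $t$.

A ray needs a time of at least $r_0-R$ to reach the surface, and it starts with $|rp_r|=O(m_a\sqrt{r_sr_0})$. Eq. (17) thus rules out a collision once $r_0/R$ exceeds a constant. The escaping power $\mathcal P_{\rm esc}$ is a fixed positive fraction of eq. (11).

The same identity bounds the torque. Eq. (8) gives $|\dot r|\le N^2$, and hence

$$\frac{d}{dt}(rE)=\frac{\omega\dot r}{N^3}\left(1-\frac{3r_s}{2r}\right)\le E\left(1-\frac{3r_s}{2r}\right).$$

Subtracting eq. (17) shows that the non-negative quantity $r(E-p_r)$ decreases at a rate of at least $N^2W$. It follows that $\int N^2W\,dt\le2m_ar_0/N_R$, where $N_R=N(R)$. The last of eqs. (16) then gives

$$|\ell_\infty-\ell_0|\le\frac{2\Lambda m_ar_0}{N_R^2},\qquad\Lambda=\sup\left|\partial_\sigma\ln\frac F{|\nabla Q|}\right| .\tag{18}$$

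The constant $\Lambda$ is finite. For $\mu>0$ this follows from eq. (14). As $\mu\to0$, $F/\mu^3$ tends to $\frac43[1-(\mathbf b\cdot\mathbf p/E)^2]^{-1}$, which is regular because $b_y\ne0$.

Since $F\ge4\mu^3/3$, eq. (15) gives $\mu=O(m_a(r_0/r)^{4/3})$. Then $\dot\sigma=O(r_0/r^2)$, so $\sigma$ tends to a limit $\sigma_\infty$. Also $\pi_y=O(r\mu)\to0$.

With $\boldsymbol\xi=\hat{\mathbf z}\times\mathbf n$ we have $L_z=\xi_\sigma\ell+\xi_y\pi_y$. The guided motion therefore changes $L_z$ by $m_ar_0\lambda$, where

$$\lambda=\frac{\xi_\sigma(\sigma_\infty)\,\ell_\infty-L_{z,0}}{m_ar_0},\qquad|\lambda|\le\frac{2(1+\Lambda)}{N_R^2}.\tag{19}$$

The transfer of angular momentum is set by the launch radius, and is independent of $r_c$.

### D. Release from the rotating cone

Far from the star the confinement weakens and averaging fails. The rotating cone also pushes the photon sideways. We must check that neither effect restores the width (1).

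For $r\gg r_0$ the ray is nearly radial. Expanding eq. (7) at fixed $\omega-\Omega L_z$, with $r$ as the evolution parameter, gives the transverse Hamiltonian

$$\frac{\pi_y^2}{2m_ar^2}+\frac{m_aA|y|}{r^3}-w\pi_y,\qquad A=\tfrac12r_c^3|\nabla Q|\sin^2\vartheta,\qquad w=\Omega\xi_y .$$

Here $\vartheta$ is the angle between $\mathbf B$ and $\mathbf n$, so that $\sin^2\vartheta=(1-c_m^2)/(1+3c_m^2)$. We consider exit points away from the edges $\theta_\pm$, so that $w\neq0$. In terms of $Y=ry$ and $\Pi=\pi_y/m_a$, the equations of motion are

$$Y''=-\frac A{r^4}\operatorname{sgn}Y-2w,\qquad\Pi=rY'-Y+wr^2,\qquad\Pi'=-\frac A{r^3}\operatorname{sgn}Y .\tag{20}$$

Two radii appear. Let $j=J/m_a\sim r_0^4/r_c^3$. Without rotation, bouncing stops near $r_*=(A^2/j)^{1/5}$. The Coriolis force overcomes the confinement at $r_\Omega=(A/2|w|)^{1/4}$. In appendix A we show that, whichever of these is smaller,

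$$\Pi_\infty=\operatorname{sgn}(w)\sqrt{2A|w|}+O\!\left(r_0\,(r_0/r_c)^{3/5}\right).\tag{21}$$

We also show that the final direction lies within an angle

$$O\!\left((r_0/r_c)^{12/5}+(\Omega r_c)^{3/4}\right)\tag{22}$$

of the null cone at the retarded time.

The terms dropped in eq. (20) are of three kinds:

- Higher orders in the ray angle, gravity and the drift of $\sigma$ change $A$ and $w$ by relative amounts $O(\Omega r+r_0/r+\mu/m_a)$.
- The curvature of the cone adds $O(r_0^2/r^2)$ to $\Pi'$.
- Rotation mixes $\pi_y$ and $\ell$ at a rate $O(\Omega)$.

Beyond $r_1\sim\min(r_*,r_\Omega)$ the total torque falls as $r^{-3}$, so these terms need only be evaluated at $r\sim r_1$. They change $\delta\omega/m_a$ by $o(\Omega r_0)+O((\Omega r_c)^{9/4})$. By condition (4), this is $o(\Omega r_0)$.

Combining eqs. (12), (19) and (21), we arrive at

$$\boxed{\ \frac{\delta\omega}{m_a}=\Delta(\theta)+\Omega r_0\,[\lambda+o(1)],\qquad\Delta(\theta)=(\Omega r_c)^{3/2}\,\frac{\sin\vartheta\;|\partial_\psi Q|^{3/2}}{|\nabla Q|}\ }\tag{23}$$

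where we used $\Delta=\sqrt{2A}\,|w|^{3/2}$ and $|\xi_y|=|\partial_\psi Q|/|\nabla Q|$. By eq. (6), $\Delta$ is an explicit function of the viewing angle. It does not depend on the launch data, so it moves the line without broadening it.

## IV. Signal properties

The tail bound of sec. II lets us discard an arbitrarily small fraction of the power and keep $r_0/R$ bounded. Eqs. (22) and (23) then apply to the rest. The statements below concern the resulting limit of the distribution of escaping power over direction, phase and frequency.

### A. Time dependence

By eq. (22), the power is concentrated on the null cone. An observer with $\theta_-<\theta<\theta_+$, or in the corresponding southern band, receives two pulses per period. They arrive at the two phases $\pm\psi$ that solve eq. (5). Photons from the first few stellar radii form a core whose angular width is at most of order $(R/r_c)^{12/5}+(\Omega r_c)^{3/4}$.

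Other observers receive a vanishing share of the power. The two bands cover a fraction

$$c_2-c_1=\sqrt{(1-\cos\chi)(3+\cos\chi)/3}$$

of the sky. Averaged over random obliquities, this is $2\pi/\sqrt{27}-\frac12\simeq0.71$.

The reflection $\psi\to-\psi$ preserves eqs. (10) and (15), and reverses $L_z$. The two pulses therefore have equal fluence, and their lines are mirror images about the common centre $m_a(1+\Delta)$.

### B. Doppler broadening

Eq. (23) establishes eq. (2), with $x=\lambda r_0/R$. By sec. III B, the joint distribution of $x$ and the exit point depends only on $\chi$ and $r_s/R$. The observed line is this distribution convolved with the energy spread of the halo, which has fractional width about $10^{-7}$ to $10^{-6}$.

Eqs. (10) and (19) show that the fraction of power with $|x|>x_0$ is $O(x_0^{-1/2})$. Hence, for any $f<1$, a fraction $f$ of the escaping power has a Doppler shift within $C_f\,m_a\Omega R$ of the line centre, where $C_f$ depends only on $f$, $\chi$ and $r_s/R$. **The ratio of this bandwidth to eq. (1) tends to zero as $R/r_c\propto m_a^{2/3}$.**

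The wings can be found as well. Large $|x|$ requires large $r_0$, where $v\to0$ and $d\mathcal P\propto r_0^{-3/2}dr_0$. There $\lambda$ tends to its value $\lambda_0(\sigma_0)$ for a ray released from rest in flat space. The fraction with $|x|>x_0$ is therefore asymptotically proportional to $\langle|\lambda_0|^{1/2}\rangle x_0^{-1/2}$, which corresponds to wings falling as $|x|^{-3/2}$. We show below that $\lambda_0$ is non-zero, at least for small $\chi$.

The second moment of such a profile diverges. A root-mean-square width, as used in ref. [8], is thus controlled by the faint wings out to $r_0\sim r_c$ and does not measure the core.

### C. Line shape at small obliquity

Let $h=\chi/2\ll1$, and measure the azimuth $\varphi$ about the bisector of the spin and magnetic axes, with $\varphi=0$ towards $\hat{\mathbf m}$. As a quadratic form in $\mathbf n$, $Q$ has eigenvalues $(\cos\chi\pm3)/2$ and $-\cos\chi$. The two negative ones differ by $O(\chi^2)$. To first order the plasma density is therefore symmetric about the bisector, and the cone has half-angle $\theta_0=\arccos(1/\sqrt3)$.

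At leading order the power is uniform in $\varphi$, and it leaves at $\theta=\theta_0+h\cos\varphi$. The pulse-averaged power per solid angle is then

$$\frac{d\mathcal P}{d^2n}=\frac{\mathcal P_{\rm esc}}{4\pi^2\sin\theta_0\sqrt{h^2-(\theta-\theta_0)^2}} .\tag{24}$$

We now take the observer in the middle of the band, so that the pulses have $\sin\varphi=\pm1$, and expand in the launch speed $v$. Write $L_z=L_b-hL_1$, where $L_b$ and $L_1$ are the components along the bisector and along $\varphi=0$.

Along the ray $\cos\varphi$ and $\ell/(m_ar_0)$ are $O(v)$. Since $L_1=-\pi_y\sin\varphi-\ell\cos\theta_0\cos\varphi$, only the loss of the initial $\pi_y$ matters:

$$\delta L_1=m_ar_0v_y\sin\varphi .$$

The component $L_b$ changes because the field is symmetric about $\hat{\mathbf m}$ and not about the bisector. For a dipole $\tan\vartheta=\frac12\tan\theta_m$, where $\theta_m=\theta_0-h\cos\varphi$ is the magnetic colatitude. At $\theta_0$ one has $d\vartheta/d\theta_m=1$, and so $\partial_\varphi\vartheta=h\sin\varphi$. The component $b_\sigma$ gives a torque proportional to $p_\sigma\cos\varphi=O(v^2)$. Gravity also enters at $O(v^2)$.

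Set $p=p_r/m_a$ and $D(p)=\partial_\vartheta\ln F$. Eqs. (15) and (16) become

$$\frac{dL_b}{dp}=\frac{m_ar}{4}\,hD(p)\sin\varphi,\qquad r=r_0\left[\frac{F(0)}{F(p)}\right]^{1/4},$$

where we used that $F$ is even in $p$. Integrating from $p=v_r$ to $p=1$, we find

$$\lambda=-h\sin\varphi\left[\kappa+v_y+\tfrac14D(0)\,v_r+O(v^2\ln v)\right],\qquad\kappa=-\frac14\int_0^1\left[\frac{F(0)}{F(p)}\right]^{1/4}D\,dp .\tag{25}$$

Appendix B gives $\kappa\simeq0.20$ and $D(0)\simeq0.24$. It also shows that $F$ decreases with $|p|$, so only a fraction $O(v_R^2)$ of the photons hits the star.

Write $x=-hs\sin\varphi$ and $\tau=\sqrt{r_0/R}$. By eq. (10), $\tau$ has density $\tau^{-2}$ on $\tau\ge1$. Since the launch direction is isotropic,

$$s=\kappa\tau^2+\bar v\,\tau\zeta,\qquad\bar v=v_R\sqrt{1+D(0)^2/16}\simeq v_R,$$

with $\zeta$ uniform on $[-1,1]$. The density of $s$ is $\int d\tau/(2\bar v\tau^3)$, taken over $\tau\ge1$ and $|S-\bar v|<2\kappa\tau<S+\bar v$, where $S=\sqrt{\bar v^2+4\kappa s}$. This gives the line profile

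$$\frac1{\mathcal P_{\rm pulse}}\frac{d\mathcal P}{ds}=\begin{cases}\dfrac1{4\bar v}\left[1-\dfrac{4\kappa^2}{(\bar v+S)^2}\right],&|s-\kappa|\le\bar v,\\[3mm]\dfrac{S}{4s^2},&s>\kappa+\bar v .\end{cases}\tag{26}$$

If $\bar v>2\kappa$, the second expression also holds for $-\bar v^2/4\kappa<s<\kappa-\bar v$. The profile vanishes elsewhere.

The line is a nearly flat core with one long wing, which is red for one pulse and blue for the other. For $r_s/R=0.3$ its full width at half maximum is about $1.5$ in $s$, or

$$\frac{\delta\omega}{\omega}\simeq0.75\,\Omega R\,\chi .\tag{27}$$

As an illustration, take the lightest benchmark of ref. [6]: $m_a=0.5\,\mu$eV, $B_0=2.5\times10^{13}$ G, period 11.37 s, $R=10$ km, $\chi=18^\circ$ and $\theta=54^\circ$. This line of sight lies in the middle of the band, and $r_c\simeq7.5R$. Eq. (27) gives $4\times10^{-6}$, against $3\times10^{-5}$ from eq. (1) with the radius of ref. [6]. The blueshift is $\Delta\simeq10^{-7}$. These numbers are only indicative, because the expansion parameters $(R/r_c)^{1/2}$, $(R/r_c)^{3/5}$ and $v_R^2$ are all about $0.3$ to $0.4$.

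## V. Discussion

We have derived the radio signal of light axions in the standard GJ model. The photons are born within a few stellar radii and are guided along the null cone, which turns little of its rotation into line width. The signal consists of two pulses with mirror-image lines, and their fractional width $O(\Omega R)$ replaces the estimate $\Omega r_c\sin\chi$.

This accounts analytically for the dominance of the throats seen in ref. [8]. The pulses are absent from ref. [6], where rays were stopped at their first encounter with the conversion surface, so that multiply reflected photons were omitted [9].

For a search, the pulse phases and the line centre are known once $\chi$ and $\theta$ are given, and the same scaled line shape serves for all small masses. At fixed fluence the signal-to-noise ratio scales as the inverse square root of the bandwidth. Resolving the core therefore gains a factor of order $(r_c/R)^{1/2}$ over a line of width (1), until the halo dispersion takes over. Gating on the pulses gains more.

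Our results have several limitations.

1. The approach to the limit is slow, so numerical ray tracing remains necessary for precision at moderate $r_c/R$. We have not compared our formulae with such calculations.
2. Like those calculations, we use geometric optics. This requires $J\sim m_aR\epsilon\gg2\pi$, and $J$ is about 60 for the benchmark above. Tunnelling between plasma modes near $\mathbf k\parallel\mathbf B$ is neglected and could matter after many bounces.
3. We neglect reconversion [11] and cyclotron absorption. Ref. [8] found the latter to be small in the throats.
4. The waveguide requires the plasma density to vanish on a surface. This is expected for charge-separated, inactive stars, whereas pair plasma may fill the throats of active pulsars [11].

A wave treatment of the guide, and its extension to partly filled throats, are the natural next steps.

## Appendix A: Release of a guided ray

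We derive eqs. (21) and (22) from eq. (20). By symmetry we may take $w>0$. Define

$$f_\pm=\frac A{r^4}\pm2w,\qquad\Pi_*=\frac A{r_*^2},\qquad\Pi_\Omega=\frac A{r_\Omega^2}=\sqrt{2Aw},$$

and note that $\Pi_*\sim r_0(r_0/r_c)^{3/5}$. In this appendix $\sim$ denotes equality up to numerical constants. The quantity

$$\mathcal E=\tfrac12Y'^2+f_+\max(Y,0)+f_-\max(-Y,0)$$

never increases, because $f_\pm'<0$.

**The adiabatic stage.** For $r<r_\Omega$, a bounce with crossing speed $V=\sqrt{2\mathcal E}$ has action $j=\frac23V^3(f_+^{-1}+f_-^{-1})$. Hence $V\sim(jf_-)^{1/3}$, and the bounce length is of order $V/f_-$. The fractional change of $f_-$ in one bounce is

$$\alpha\sim\frac{V|f_-'|}{f_-^2}\sim\left(\frac A{r_*r^3f_-}\right)^{5/3}.$$

Over a full bounce the first-order change of $j$ averages to zero, leaving a fractional change $O(\alpha^2)$. Meanwhile $\alpha$ grows by an amount of order $\alpha^2$, since $|f_-'|/f_-\ge4/r$. The accumulated fractional change of $j$ is therefore $O(\alpha)$.

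Let $r_1$ be a zero of $Y$ at which $\alpha$ has reached a small constant, and let $V_1$ be the crossing speed there. Then

$$1-\frac{r_1^4}{r_\Omega^4}\sim\frac{r_1}{r_*},\qquad r_1V_1\sim\Pi_*,\qquad r_1\sim\min(r_*,r_\Omega).\tag{A1}$$

We will also use the identity

$$wr^2+\frac A{2r^2}=\Pi_\Omega+\frac A{2r^2}\left(1-\frac{r^2}{r_\Omega^2}\right)^2.\tag{A2}$$

**Upper bound.** Integrating $|\Pi'|\le A/r^3$ from $r_1$ gives $\Pi_\infty\le wr_1^2+r_1V_1+A/2r_1^2$. By eqs. (A1) and (A2), this is $\Pi_\Omega+O(\Pi_*)$.

**Lower bound.** Fix a large constant $C$. If $r_\Omega\ge r_*/C$, then $r_1\sim r_*$. Both $\Pi_\Omega$ and $|\Pi_\infty|$ are then $O(\Pi_*)$, and eq. (21) holds.

If $r_\Omega<r_*/C$, then $r_1\simeq r_\Omega$ and $V_1\ll wr_\Omega$. Monotonicity of $\mathcal E$ gives $Y'\le V_1$ and $Y\le V_1^2/8w$ at $r_\Omega$. Beyond $r_\Omega$, for either sign of $Y$,

$$Y''\le f_-=-2w\left(1-r_\Omega^4/r^4\right).$$

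Integrating twice shows that $Y<0$ for all $r\ge2r_\Omega$. The last zero $r_f$ of $Y$ thus lies in $[r_1,2r_\Omega]$, and $|Y'(r_f)|\le V_1$. After it, $\Pi'=A/r^3$. Using eq. (A2),

$$\Pi_\infty=wr_f^2+r_fY'(r_f)+\frac A{2r_f^2}\ge\Pi_\Omega-2r_\Omega V_1=\Pi_\Omega-O(\Pi_*).$$

This completes the derivation of eq. (21).

**Exit direction.** Measured from the cone at the retarded time, the transverse position in the inertial frame is $Y+wr^2$. The direction of the ray is therefore $\Theta=Y'+2wr$, and $|\Theta'|\le A/r^4$. It follows that

$$|\Theta_\infty|\le V_1+2wr_1+\frac A{3r_1^3}=O\!\left(\frac A{r_*^3}+\frac A{r_\Omega^3}\right),$$

which is eq. (22).

## Appendix B: The coefficient $\kappa$

Set $E=1$ and $p_\sigma=b_\sigma=0$, and write $c=\cos\vartheta$ and $\mu=\sqrt{1-p^2}$. Then $u_\pm=pc\pm\mu\sin\vartheta$ and $(1\pm u_+)(1\pm u_-)=(c\pm p)^2$. Eq. (14) becomes

$$G=2\mu\sin\vartheta-(c-p)^2T_--(c+p)^2T_+,\qquad\sinh T_\pm=\frac{\mu\sin\vartheta}{|c\pm p|}.$$

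Differentiation gives

$$\partial_pG=2\left[(c-p)T_--(c+p)T_+\right],\qquad D=\frac{2\sin\vartheta}{G}\left[(c-p)T_-+(c+p)T_+\right]-3\cot\vartheta .$$

The first expression is negative for $p>0$, because $T_->T_+$ and $T/\sinh T$ is decreasing.

On the cone $\sin^2\vartheta=1/3$. Put $p=\sin\beta$, so that $\kappa=-\frac14\int_0^{\pi/2}I\,d\beta$ with $I=[G(0)/G]^{1/4}D\cos\beta$. Direct evaluation gives:

| $\beta$ | 0° | 15° | 30° | 45° | 50° | 54.7° | 60° | 67.5° | 75° |
|---|---|---|---|---|---|---|---|---|---|
| $G$ | 0.277 | 0.266 | 0.233 | 0.177 | 0.153 | 0.126 | 0.088 | 0.041 | 0.013 |
| $D$ | 0.24 | 0.22 | 0.13 | −0.17 | −0.45 | −1.21 | −2.07 | −2.50 | −2.70 |
| $I$ | 0.24 | 0.22 | 0.12 | −0.14 | −0.33 | −0.85 | −1.38 | −1.54 | −1.50 |

Near $90^\circ$, $I\simeq-2.19\cos^{1/4}\beta$. Quadrature by hand over the intervals with endpoints $0^\circ,45^\circ,60^\circ,75^\circ,90^\circ$ gives $0.11$, $-0.17$, $-0.39$ and $-0.32$. Hence $\kappa\simeq0.20$.
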